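\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Short Proofs for Free Hilbert Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Mei and Ricard on the complete $L^p$-boundedness of free Hilbert transforms, $1<p<\infty$. For the first letter in an amalgamated free product, we use only that each of five complementary projections annihilates one of four products. For the first $d$ letters in $\F_\infty$, an elementary estimate on band matrices replaces the paraproducts, the Khintchine and Rosenthal inequalities and the length reduction formula. It also lowers the bound for $p\geq 2$ from the order $p^{(5d-4)\gamma}$ to $50d^2p^\gamma$, where $\gamma=\log_2(1+\sqrt2)$.
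\end{abstract}

\section{Introduction}

By a theorem of M.~Riesz, multiplying the $k$-th Fourier coefficient of a function by the sign of $k$ is a bounded operation on $L^p(\T)$ for $1<p<\infty$. Cotlar \cite{C55} derived this from a quadratic identity, which carries a bound on $L^p$ over to $L^{2p}$. His method needs little more than H\"older's inequality, so it is well suited to operator algebras.

The sign of an integer is its first letter as a reduced word in $\Z$. In the free group $\F_\infty$, write $w_d$ for the $d$-th letter of a reduced word $w$, with $w_d=e$ if $|w|<d$. Given coefficients $|\eps_s|\leq1$, indexed by the letters and by $e$, the associated free Hilbert transform is
$$H^{(d)}_\eps(\la_w)=\eps_{w_d}\la_w .$$
In an amalgamated free product of von Neumann algebras there is a similar map $H_\eps$, whose coefficient depends on the algebra containing the first letter. Mei and Ricard \cite{MR17} proved the following for $1<p<\infty$.
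\begin{enumerate}[(A)]
\item $H_\eps$ is completely bounded on the $L^p$-space of an amalgamated free product \cite[Theorem 3.5]{MR17}.
\item $H^{(1)}_{\eps(1)}\cdots H^{(d)}_{\eps(d)}$ is completely bounded on $L^p(\hat\F_\infty)$ for every $d\geq 1$ \cite[Theorem 4.8]{MR17}.
\end{enumerate}
Their introduction names (B) as the main result, and (A) is the theorem on which their article rests. We prove both in full, independently of each other.

In \cite{MR17}, (A) comes from a free Cotlar formula and an estimate for the conditional expectations of its four terms. The way from (A) to (B) is much longer. It passes through the noncommutative Khintchine inequality, two paraproducts, a Rosenthal inequality and a length reduction formula. The generalization by Mei, Ricard and Xu \cite{MRX21} also relies on length reduction. For multipliers on groups, Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX22} reduced the Cotlar formula to a factorized condition on the symbol. This gives a quick proof for $\F_\infty$ when $d=1$.

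Our proof of (A), Theorem \ref{first}, goes as follows. Divide the possible first letters into two classes, and let $u$ and $v$ be sums of words that start in the first and in the second class. We must show that $u$ and $v$ cannot be large and close to each other in $L^{2p}$. If they were, the products $uu^*$, $uv^*$, $vu^*$, $vv^*$ would be relatively close in $L^p$. Sorting words by the classes of their first and last letters splits the free product into four corners and the amalgam. Each of these five components vanishes for one of the four products. So all five components of $uu^*$ would be small compared with $uu^*$, which is absurd.

For (B), we start from the Cotlar formula modulo short words that appears in the proof of \cite[Corollary 4.9]{MR17}. The whole difficulty is the contribution of the short words. It is controlled there by Haagerup's $L^2$--$L^\infty$ inequality, as in the work of Lu and Xia \cite{LX26} on graph products, and this gives no complete bound. Similar terms are handled in \cite{MX19,MRX21} with square functions or paraproducts built from (A). We observe that this contribution is a bilinear map which is bounded on $L^\infty\times L^\infty$, although the transform itself is unbounded on $L^\infty$. Interpolation then leads to Theorem \ref{main}, with the bound
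$$50\,d^2\,\bar p^{\,\gamma},\qquad \bar p=\max\Big\{p,\frac p{p-1}\Big\},\quad \gamma=\log_2(1+\sqrt2).$$
The bound in \cite{MR17} is of order $\bar p^{\,(5d-4)\gamma}$.

Both proofs keep the passage from $p$ to $2p$ of \cite{C55,MR17}. Moreover, our five components add up to the formula of Mei and Ricard for an idempotent transform (Remark \ref{rate}). Thus the saving in (A) is that neither the formula nor the estimate of its expectations is needed. The larger saving is in (B). Cutting a convolution operator into blocks between spheres goes back to Haagerup \cite{H79} and, with operator coefficients, to Buchholz \cite{B99}. Sorting matrix entries by the meeting point of two geodesics is familiar from Schur multipliers on trees, see \cite{HSS10}.

Section 2 lists the standard facts that we use. Section 3 proves (A). Section 4.1 contains the estimate for short words, and Section 4.2 proves (B).

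\section{Notations and preliminaries}

Our $L^p$-spaces are those of von Neumann algebras with a normal faithful tracial state $\tau$, see \cite{PX03}. We use H\"older's inequality, the equalities $\|x^*\|_p=\|x\|_p$ and $\|xx^*\|_p=\|x\|_{2p}^2$, duality for the pairing $\tau(y^*x)$, and the contractivity of trace preserving conditional expectations. The completely bounded norm of a map $T$ on $L^p(\cN)$ is the supremum of the norms of $\id\otimes T$ on $L^p(M_n\otimes\cN)$ \cite[Lemma 1.7]{P98}. We put
$$T^{op}(x)=T(x^*)^*,$$
so that $T$ and $T^{op}$ have the same norm on each $L^p$.

The $L^p$-spaces form an isometric complex interpolation scale. Hence the Riesz--Thorin theorem holds, and so does its bilinear version \cite[Theorem 4.4.1]{BL76}. In particular, if a bilinear map $\Phi$ has norm at most $K$ from $L^2\times L^2$ to $L^1$ and from $L^\infty\times L^\infty$ to $L^\infty$, then
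\begin{equation}\label{bil}
\|\Phi(x,y)\|_p\leq K\|x\|_{2p}\|y\|_{2p},\qquad 1\leq p\leq\infty .
\end{equation}

Let $\A$ be the free product of tracial von Neumann algebras $\A_k$, $k\geq1$, amalgamated over a common subalgebra $\B$, see \cite{VDN}. Let $E:\A\to\B$ be the trace preserving conditional expectation. A \emph{word} of type $(i_1,\dots,i_n)$, where $n\geq1$ and consecutive indices differ, is a product $a_1\cdots a_n$ with $a_r\in\A_{i_r}$ and $Ea_r=0$. We have $Ea=0$ for every word $a$, and $E(ab^*)=0$ for words $a,b$ of different types. The span $\W$ of $\B$ and the words is a $*$-algebra, dense in $L^p(\A)$ for $p<\infty$.

Let $\cL_k$ be the span of the words with $i_1=k$, and let $\cR_k=\cL_k^*$. These spaces are $\B$-bimodules, and $\W=\B\oplus\bigoplus_k\cL_k$ is an orthogonal decomposition. Write $L_k$ for the projection onto $\cL_k$. For a sequence $\eps=(\eps_k)_{k\geq0}$ in the center of $\B$, define
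$$H_\eps(x)=\eps_0E(x)+\sum_{k\geq1}\eps_kL_k(x),\qquad x\in\W .$$

\section{Amalgamated free products}

A product of two words cannot lose both of its ends without falling into $\B$. This fact also underlies \cite[Proposition 3.2]{MR17}.

\begin{lemma}\label{ends}
For all $k,l\geq 1$, we have $\cL_k\cR_l\subset\B+\cL_k+\cR_l$.
\end{lemma}

\begin{proof}
Take words $a=a_1\cdots a_n\in\cL_k$ and $b=b_m\cdots b_1\in\cR_l$. If $a_n$ and $b_m$ have different indices, then $ab\in\cL_k$. Otherwise, split $a_nb_m$ into its centered part and its expectation. The centered part gives a word of $\cL_k$. The other term, $a_1\cdots a_{n-1}E(a_nb_m)b_{m-1}\cdots b_1$, lies in $\B+\cR_l$ if $n=1$ and in $\B+\cL_k$ if $m=1$. If $n,m>1$, it is a shorter product of the same kind, and we repeat.
\end{proof}

\begin{thm}\label{first}
Let $1<p<\infty$. There is a constant $c_p$, depending only on $p$, such that for all contractions $\eps_k$ in the center of $\B$ and all $x\in\W$,
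$$\|H_\eps x\|_p\leq c_p\|x\|_p,\qquad \|H^{op}_\eps x\|_p\leq c_p\|x\|_p .$$
The same constant bounds the completely bounded norms. If the $\eps_k$ are unitaries, then also $\|x\|_p\leq c_p\|H_\eps x\|_p$ and $\|x\|_p\leq c_p\|H^{op}_\eps x\|_p$.
\end{thm}

\begin{proof}
The first inequality implies the other assertions: take adjoints, tensor all algebras with $M_n$, and note that $H_{\eps^*}H_\eps=\id$ for unitary coefficients. Since $\eps_0E$ is a contraction, we may take $\eps_0=0$. A central contraction is a combination of four positive ones with coefficients $\pm1,\pm i$. By binary expansion, each of these has the form $\sum_{n\geq1}2^{-n}f^{(n)}$ with central projections $f^{(n)}$. At the cost of a factor $4$, it is therefore enough to bound
$$\pi_1=\sum_{k\geq1}f_kL_k,\qquad \pi_2=\sum_{k\geq1}(1-f_k)L_k$$
for central projections $f_k\in\B$. These maps are orthogonal projections on $L^2$. On words of a given type, $\pi_i$ is a left multiplication and $\pi_j^{op}$ is a right multiplication by an element of $\B$, so they commute. As $\pi_1+\pi_2=\id-E$,
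\begin{equation}\label{five}
\id=E+\pi_1\pi_1^{op}+\pi_1\pi_2^{op}+\pi_2\pi_1^{op}+\pi_2\pi_2^{op}.
\end{equation}

The kernels of $\pi_1$ and $\pi_2$ in $\W$ are the right $\B$-modules
$$K_1=\B+\sum_k(1-f_k)\cL_k,\qquad K_2=\B+\sum_kf_k\cL_k .$$
By Lemma \ref{ends}, $(f\cL_k)(\cR_lf')\subset\B+f\cL_k+\cR_lf'$ for $f,f'\in\B$. Hence $K_iK_j^*\subset K_i+K_j^*$, and $\pi_i\pi_j^{op}$ vanishes on $K_iK_j^*$.

Fix $x\in\W$, and put $u=\pi_1x\in K_2$ and $v=u-x\in K_1$. Since the $f_k$ are central,
$$E(uv^*)=-\sum_kf_kE\big(L_kx\,(L_kx)^*\big)(1-f_k)=0 .$$
So every term of \eqref{five} annihilates one of the four products:
\begin{equation}\label{zero}
E(uv^*)=\pi_1\pi_1^{op}(vv^*)=\pi_1\pi_2^{op}(vu^*)=\pi_2\pi_1^{op}(uv^*)=\pi_2\pi_2^{op}(uu^*)=0 .
\end{equation}

Suppose now that $\pi_1,\pi_2$ have norm at most $c$ on $L^p$, where $c\geq1$. Let $\|x\|_{2p}=1$ and $t=\|u\|_{2p}$. By H\"older's inequality, the differences
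\begin{equation}\label{diff}
uu^*-uv^*=ux^*,\quad uu^*-vu^*=xu^*,\quad uu^*-vv^*=ux^*+xu^*-xx^*
\end{equation}
have $L^p$-norm at most $2t+1$. Apply \eqref{five} to $uu^*$, and in each term subtract the product given by \eqref{zero}. We get
$$t^2=\|uu^*\|_p\leq5c^2(2t+1),$$
whence $t\leq15c^2$. Thus $\pi_1$, and by symmetry $\pi_2$, has norm at most $15c^2$ on $L^{2p}$. Starting from $p=2$, this settles all $p=2^n$. Interpolation gives every $p\geq2$, and self-adjointness gives $1<p<2$.
\end{proof}

\begin{rem}\label{rate}
The same relations give the growth rate of \cite[Remark 3.6]{MR17}. If we add the five terms before taking norms, \eqref{five}--\eqref{diff} yield
$$uu^*=E(uu^*)+\pi_1(xu^*)+\pi_1^{op}(ux^*)-\pi_1\pi_1^{op}(xx^*),$$
which is the Cotlar formula of Mei and Ricard for $\pi_1$. Since $E(uv^*)=0$, we have $0\leq E(uu^*)\leq E(xx^*)$. Hence $t^2\leq1+2ct+c^2$, and $t\leq(1+\sqrt2)c+1$. Iteration, interpolation and duality give $c_p=O(\bar p^{\,\gamma})$.
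\end{rem}

\section{Free groups}

Fix a tracial von Neumann algebra $\M$. In this section, $L^p$ refers to $\cN=\M\,\overline\otimes\,\cL(\F_\infty)$. A \emph{polynomial} is a finite sum $x=\sum_wx_w\la_w$ with $x_w\in\M$. Let $S$ be the set of the generators and their inverses. A \emph{transform of depth $d$} is a map
$$T\Big(\sum_wx_w\la_w\Big)=\sum_wm(w)x_w\la_w,\qquad m(w)=\eps_1(w_1)\cdots\eps_d(w_d),$$
where each $\eps_k$ is a function from $S\cup\{e\}$ to the unit ball of the center of $\M$. In other words, $T=H^{(1)}_{\eps_1}\cdots H^{(d)}_{\eps_d}$. It is a contraction on $L^2$, and its adjoint is again a transform of depth $d$. The symbol of $T^{op}$ is $m(w^{-1})^*$.

\subsection{An estimate for short words}

We represent $x$ on $L^2(\M)\otimes\ell_2(\F_\infty)$ by the matrix $[x_{g^{-1}h}]_{g,h}$. This is the left regular representation conjugated by $\delta_g\mapsto\delta_{g^{-1}}$, so the operator norm of the matrix is $\|x\|_\infty$. Let $Q_n$ be the diagonal projection onto the indices of length $n$. On the rows of a single sphere, $T$ is bounded for the operator norm.

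\begin{lemma}\label{rows}
Let $T$ be a transform of depth $d$, and let $Q$ be the identity or one of the $Q_l$. For every polynomial $x$ and every $n\geq0$,
$$\|Q_nT(x)Q\|\leq(2d+1)\|Q_nxQ\| .$$
\end{lemma}

\begin{proof}
For $|g|=n$ and $h\in\F_\infty$, define $j=j(g,h)$ by requiring that the longest common prefix of $g$ and $h$ have length $n-j$. The reduced word $g^{-1}h$ then consists of the first $j$ letters of $g^{-1}$, followed by $h_{n-j+1},h_{n-j+2},\dots$

Write $X=Q_nxQ$ as $X_0+\dots+X_d$, where $X_j$ keeps the entries with $\min\{j(g,h),d\}=j$. Note that $X_j=0$ for $j>n$. On the support of $X_j$, the symbol factorizes:
$$m(g^{-1}h)=\prod_{1\leq k\leq j}\eps_k\big((g^{-1})_k\big)\prod_{j<k\leq d}\eps_k(h_{n-2j+k})=:\alpha_j(g)\,\beta_j(h).$$
Thus $Q_nT(x)Q=\sum_j\alpha_jX_j\beta_j$, where $\alpha_j$ and $\beta_j$ are diagonal contractions.

Let $q_w$ be the diagonal projection onto the words with prefix $w$. For $j<d$,
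$$X_0+\dots+X_j=\sum_{|w|=\max\{n-j,0\}}q_wXq_w .$$
The projections in this sum are mutually orthogonal, so its norm is at most $\|X\|$. Taking differences, we get $\|X_0\|\leq\|X\|$ and $\|X_j\|\leq2\|X\|$ for $1\leq j\leq d$.
\end{proof}

From now on $d$ is fixed, $C=16d^2$, and
$$P(x)=\sum_{|w|\leq2d-2}x_w\la_w .$$

\begin{prop}\label{short}
Let $T$ be a transform of depth $d$. For $1\leq p\leq\infty$ and all polynomials $x,y$,
\begin{enumerate}[(i)]
\item $\|PTx\|_p\leq C\|x\|_p$,
\item $\|P\big(T(x)T^{op}(y)\big)\|_p\leq C^2\|x\|_{2p}\|y\|_{2p}$.
\end{enumerate}
\end{prop}

\begin{proof}
The condition $|w|\leq2d-2$ means that $w_{2d-1}=e$. So $PT$ is a transform of depth $2d-1$. For a polynomial $z$, the block $Q_n(PTz)Q_l$ vanishes unless $|n-l|\leq2d-2$. Hence $PTz$ is the sum of $4d-3$ block diagonals, and the norm of each is the supremum of the norms of its blocks. Lemma \ref{rows} gives
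\begin{equation}\label{band}
\|PTz\|_\infty\leq(4d-3)(4d-1)\sup_{n,l}\|Q_nzQ_l\|\leq C\sup_{n,l}\|Q_nzQ_l\| .
\end{equation}
This proves (i) for $p=\infty$. Applying it to the adjoint of $T$, we obtain (i) for $p=1$. These estimates hold in particular for $P$ itself.

Now take $z=T(x)T^{op}(y)=T(x)T(y^*)^*$. By Lemma \ref{rows} with $Q=1$,
$$\|Q_nzQ_l\|\leq\|Q_nT(x)\|\,\|Q_lT(y^*)\|\leq(2d+1)^2\|x\|_\infty\|y\|_\infty .$$
As $(2d+1)^2\leq C$, inequality \eqref{band} for $P$ gives (ii) for $p=\infty$. For $p=1$, we have $\|Pz\|_1\leq C\|z\|_1\leq C\|x\|_2\|y\|_2$.

By Kaplansky's density theorem, the polynomials in the unit ball of $\cN$ are $L^2$-dense in that ball. This justifies the duality argument above. Since the ball is closed in $L^1$, it also extends both $L^\infty$ estimates to all of $\cN$. The remaining values of $p$ follow from the Riesz--Thorin theorem and \eqref{bil}.
\end{proof}

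\subsection{The transforms of depth $d$}

\begin{thm}\label{main}
Let $d\geq1$ and $1<p<\infty$. Every transform $T=H^{(1)}_{\eps_1}\cdots H^{(d)}_{\eps_d}$ of depth $d$ extends to $L^p$, and
$$\|Tx\|_p\leq50\,d^2\,\bar p^{\,\gamma}\,\|x\|_p .$$
If all the $\eps_k(s)$ are unitaries, then also $\|x\|_p\leq50\,d^2\,\bar p^{\,\gamma}\|Tx\|_p$. In particular, for scalar coefficients, $T$ has completely bounded norm at most $50\,d^2\,\bar p^{\,\gamma}$ on $L^p(\hat\F_\infty)$.
\end{thm}

\begin{proof}
Put $U=T-PT$. For all polynomials $x,y$,
\begin{equation}\label{cotlar}
(\id-P)\big(T(x)T^{op}(y)\big)=U\big(xT^{op}(y)\big)+U^{op}\big(T(x)y\big)-UU^{op}(xy).
\end{equation}
Indeed, the symbol is central, so we may take $x=\la_g$ and $y=\la_h$. If $|gh|\leq2d-2$, both sides vanish. Otherwise \eqref{cotlar} amounts to
$$\big(m(gh)-m(g)\big)\big(m(h^{-1}g^{-1})-m(h^{-1})\big)^*=0,$$
a factorized condition of the kind used in \cite{GPX22}. It holds because $|gh|\geq2d-1$ forces the first $d$ letters of $g$ or the last $d$ letters of $h$ to survive in $gh$.

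Let $b_p$ be the norm of $T$ on $L^p$, and assume that it is finite. By Proposition \ref{short}~(i), $U$ and $U^{op}$ have norm at most $a=b_p+C$ on $L^p$. Let $x$ be a polynomial with $\|x\|_{2p}=1$, and put $t=\|Tx\|_{2p}$. Formula \eqref{cotlar} with $y=x^*$, Proposition \ref{short}~(ii) and H\"older's inequality give
$$t^2\leq C^2+2at+a^2 .$$
So $t\leq a+\sqrt{2a^2+C^2}\leq(1+\sqrt2)a+C$, which implies
$$b_{2p}+3C\leq(1+\sqrt2)(b_p+3C).$$
Since $b_2+3C\leq49d^2$, we obtain $b_{2^n}\leq49d^2\,2^{(n-1)\gamma}$ for $n\geq1$. If $p\geq 2$ and $2^{n-1}<p\leq2^n$, interpolation between $L^2$ and $L^{2^n}$ yields $b_p\leq49d^2p^\gamma$. The case $p<2$ follows by duality.

For unitary coefficients, $T^{-1}$ is also a transform of depth $d$, which gives the reverse inequality. For the last assertion, take $\M=M_n$.
\end{proof}

\begin{rem}
The choice $\eps_1=\dots=\eps_{d-1}=1$ gives the bound for $H^{(d)}_\eps$ alone. The case $d=1$ is \cite[Theorem 4.1]{MR17}, in which a generator and its inverse may carry different coefficients.
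\end{rem}

\begin{rem}
Formula \eqref{cotlar} holds for every central symbol that depends only on the first $d$ letters. The product form of $m$ is used only in the factorization in Lemma \ref{rows}. Some such hypothesis is necessary, since arbitrary signs depending on the first two letters do not give completely bounded maps for $p\neq2$ \cite[Remark 4.10]{MR17}.
\end{rem}

\end{document}
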